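# Keplerian shear and Rajchman measures: a proof by one inner product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos and Saussol proved that a measurable family of torus translations has Keplerian shear if and only if the distributions of its frequencies are Rajchman away from zero. We give a half-page proof that treats both implications, in both continuous and discrete time, through a single inner product. It uses no ergodic theorem, no spectral theorem, and no property of Rajchman measures other than their definition. The same argument proves their theorem for compact Lie group fibres.

## 1. The theorem

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(s)=e^{2\pi i s}$. Time $t$ runs through either $\mathbb R$ or $\mathbb Z$. Let $(g_t)$ be a measure-preserving action on a probability space $(\Omega,\mu)$, and put
$$\mathcal I=\{A:\mu(A\,\triangle\, g_t^{-1}A)=0\text{ for all }t\},\qquad Pf=\mathbb E(f\mid\mathcal I).$$
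The system has **Keplerian shear** if, for every $f\in L^2(\mu)$,
$$f\circ g_t-Pf\rightharpoonup 0\quad\text{weakly in }L^2(\mu)\text{ as }t\to+\infty .$$

A finite positive measure $m$ on $\mathbb R$ (on $\mathbb T$ in discrete time) is **Rajchman** if $\widehat m(t)=\int e(ts)\,dm(s)$ tends to $0$ as $t\to+\infty$. The same then holds as $t\to-\infty$, by complex conjugation.

**Setting.** Let $\pi:\Omega\to M$ be a measurable map and let $\nu=\pi_*\mu$. We are given a family of measurable sets $U\subset M$, called charts, countably many of which cover $M$. For each chart, $\pi^{-1}(U)$ is identified bimeasurably with $U\times\mathbb T^d$ in such a way that
$$\pi(x,y)=x,\qquad \mu=\nu|_U\otimes\mathrm{Leb},\qquad g_t(x,y)=(x,\;y+t\,v_U(x)),$$
where $v_U:U\to\mathbb R^d$ is measurable. This includes all torus bundles with compatible flow and measure in the sense of [BS], where $M$ is a Lindelöf $C^1$ manifold.

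For $\xi\in\mathbb Z^d$, the frequency $\xi\cdot v_U(x)$ is read in $\mathbb R$ in continuous time and in $\mathbb T$ in discrete time. Let $m_{\xi,U}$ be the image of $\nu|_U$ under $\xi\cdot v_U$, **with its atom at $0$ removed**. In particular $m_{0,U}=0$.

**Theorem 1** (Boos–Saussol [BS], Theorem 4.2 for flows and Theorem 3.1 for maps). *The system has Keplerian shear if and only if $m_{\xi,U}$ is Rajchman for every chart $U$ and every $\xi\in\mathbb Z^d\setminus\{0\}$.*

## 2. What was known and what is new

Thomine [T] introduced Keplerian shear into ergodic theory. He proved it when $\mu$ is absolutely continuous, $v_U$ is $C^1$, and the critical set of $\xi\cdot v_U$ is Lebesgue-null for every $\xi\ne0$. Boos and Saussol [BS] found the exact criterion above and extended it to compact Lie group fibres. Theirs is the only earlier proof of the criterion that I know.

Their proof computes the correlation of two observables of the form $a(x)e(\xi\cdot y)$, which is an oscillatory integral with an arbitrary amplitude. The amplitude is transferred to frequency space by conditioning on $\xi\cdot v_U$. One then needs the fact that a Rajchman measure stays Rajchman when multiplied by an integrable density [BS, Lemmas 2.9 and 2.10]. This fact goes back to Rajchman and Milicer-Grużewska; see [L]. The limits are identified with ergodic theorems.

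**The contribution of this note is the proof.** We work with the bare character $\chi=e(\xi\cdot y)$ and observe that the errors $u_t=\chi\circ g_t-P\chi$ satisfy
$$\langle u_t,u_s\rangle=\widehat m_{\xi,U}(t-s).$$
Both implications follow from this identity. Amplitudes enter only after weak convergence is known, and at that point they can be moved onto the test function.

Two ingredients are classical. The orthogonality argument in Step 2 is Rényi's [R]. Its operator form appears in Foguel [F]; see also [EFNS, §3]. We give this argument in full. The use of fibrewise characters as a spanning family is common to [T] and [BS].

## 3. Proof of Theorem 1

We use three basic properties of conditional expectation:

- $Pf=f$ if $f$ is invariant.
- $P(af)=aPf$ if $a$ is bounded and invariant.
- $P(f\circ g_t)=Pf$, because $f\circ g_t$ and $f$ have the same integral over each set in $\mathcal I$.

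Functions on $M$ are regarded as invariant functions on $\Omega$.

Fix a chart $U$ and $\xi\in\mathbb Z^d$. Put $\chi=e(\xi\cdot y)$ and $\omega=\xi\cdot v_U(x)$ on $\pi^{-1}(U)$, and extend both by $0$. Then $\omega$ is invariant and
$$\chi\circ g_t=e(t\omega)\,\chi. \tag{1}$$

**Step 1: the identity.** Applying $P$ to (1) gives $P\chi=e(t\omega)P\chi$. Hence $P\chi=0$ almost everywhere on $\{\omega\neq0\}$: take $t=1$ and, in continuous time, also $t=\sqrt2$. On the invariant set $\{\omega=0\}$, the function $\chi$ is invariant by (1), so $P\chi=\chi$ there. Therefore
$$u_t:=\chi\circ g_t-P\chi=\mathbf 1_{\{\omega\ne0\}}\,e(t\omega)\,\chi ,$$
and
$$\langle u_t,u_s\rangle=\int_{\{\omega\neq0\}}e\big((t-s)\omega\big)\,|\chi|^2\,d\mu=\widehat m_{\xi,U}(t-s). \tag{2}$$

If the system has Keplerian shear, then $u_t\rightharpoonup0$, so $\widehat m_{\xi,U}(t)=\langle u_t,u_0\rangle\to0$. This proves necessity. For sufficiency, assume from now on that every $m_{\xi,U}$ is Rajchman. This is automatic for $\xi=0$.

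**Step 2: characters.** The $u_t$ are bounded in $L^2$, so the functions $k$ with $\langle u_t,k\rangle\to0$ form a closed subspace. By (2), this subspace contains every $u_s$. It trivially contains every $k$ orthogonal to all the $u_s$. It is therefore all of $L^2$, which means that $u_t\rightharpoonup0$.

**Step 3: all functions.** The operators $f\mapsto f\circ g_t-Pf$ have norm at most $2$, so the functions $f$ with $f\circ g_t-Pf\rightharpoonup0$ form a closed subspace. It contains $a\chi$ for every bounded measurable $a$ on $M$, since for all $k\in L^2$,
$$\big\langle (a\chi)\circ g_t-P(a\chi),\,k\big\rangle=\langle a u_t,k\rangle=\langle u_t,\bar a k\rangle\longrightarrow0 .$$
The characters form an orthonormal basis of $L^2(\mathbb T^d)$. So, as $a$ and $\xi$ vary, the products $a\chi$ span a dense subspace of $L^2(\pi^{-1}U)$. Countably many charts cover $M$, so our closed subspace is all of $L^2(\mu)$. ∎

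## 4. Comparison with the earlier proof

| Task | In [BS] | Here |
|---|---|---|
| Limit in the necessity part | Birkhoff's ergodic theorem | Apply $P$ to (1) |
| Limit in the sufficiency part | [T, Proposition 2.4], derived from von Neumann's ergodic theorem | The same line |
| Transfer of amplitudes to frequency space | Conditioning on $\xi\cdot v_U$ | Not needed |
| Decay with an amplitude | Lemmas 2.9 and 2.10: Fourier inversion, Fubini, dominated convergence, smooth approximation | Step 2 and $\langle au_t,k\rangle=\langle u_t,\bar ak\rangle$ |
| Several charts and frequencies | A partition of the base, and cases for pairs of observables | One character at a time, with overlapping charts allowed |
| Flows and maps | Two proofs | One proof |

The argument also gives two further statements of [BS].

*Invariant functions.* Step 1 makes no assumption on $m_{\xi,U}$, and it gives $P(a\chi)=\mathbf 1_{\{\omega=0\}}a\chi$. By linearity and continuity, on each chart
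$$P\Big(\sum_\xi a_\xi(x)\,e(\xi\cdot y)\Big)=\sum_{\xi:\ \xi\cdot v_U(x)=0}a_\xi(x)\,e(\xi\cdot y).$$
This is the description of invariant functions proved separately in [BS, Theorem 3.8 and Proposition 4.6].

*Infinite tori.* The proof applies unchanged to the fibre $\mathbb T^{\mathbb N}$, with $\xi$ ranging over finitely supported integer sequences. This is [BS, Remark 4.3].

## 5. Compact Lie group fibres

This section is not needed for Theorem 1. It shows that the same three steps prove the non-abelian version.

Take continuous time. Replace $\mathbb T^d$ by a compact connected Lie group $G$ with its Haar probability measure, and let
$$g_t(x,y)=\big(x,\ \exp(t\,v_U(x))\,y\big),$$
where $v_U:U\to\mathrm{Lie}(G)$ is measurable. Let $\tau:\mathbb T^R\to G$ be an isomorphism onto a maximal torus.

The criterion in [BS] is stated in terms of a chosen measurable conjugation into this torus. That is, we are given measurable maps $h_U:U\to G$ and $w_U:U\to\mathbb R^R$ such that
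$$\exp(t\,v_U(x))=h_U(x)\,\tau\big(t\,w_U(x)\big)\,h_U(x)^{-1}\qquad(t\in\mathbb R). \tag{3}$$
For any such choice, let $m_{\xi,U}$ be the image of $\nu|_U$ under $\xi\cdot w_U$, with its atom at $0$ removed.

**Theorem 2** ([BS, Theorem 6.5]). *The system has Keplerian shear if and only if $m_{\xi,U}$ is Rajchman for every chart $U$ and every $\xi\in\mathbb Z^R\setminus\{0\}$.*

*Proof.* We need a substitute for the characters. For $F\in C(G)$ and $\xi\in\mathbb Z^R$, define the continuous function
$$F_\xi(y)=\int_{\mathbb T^R}F(\tau(z)y)\,e(-\xi\cdot z)\,dz .$$
These functions have three properties.

(a) $F_\xi(\tau(z)y)=e(\xi\cdot z)F_\xi(y)$, by a change of variable.

(b) For each $\xi$, some $F_\xi$ is nonzero in $L^2(G)$. By Tietze's extension theorem, choose $F$ with $F(\tau(z))=e(\xi\cdot z)$ for all $z$. Then $F_\xi$ is continuous and equals $1$ at the identity.

(c) The $F_\xi$ span a dense subspace of $L^2(G)$. Indeed, let $K_N$ be the Fejér kernel of $\mathbb T^R$. The function $y\mapsto\int K_N(z)F(\tau(z)y)\,dz$ is a finite linear combination of the $F_\xi$. It tends to $F$ uniformly, because $F$ is uniformly continuous. Finally, $C(G)$ is dense in $L^2(G)$.

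Now put $\chi=F_\xi(h_U(x)^{-1}y)$ and $\omega=\xi\cdot w_U(x)$ on $\pi^{-1}(U)$, and extend both by $0$. By (3) and (a), equation (1) holds. Step 1 and the invariance of Haar measure give
$$\langle u_t,u_s\rangle=\|F_\xi\|_{L^2(G)}^2\;\widehat m_{\xi,U}(t-s).$$
Necessity follows as before, with $F$ chosen as in (b).

For sufficiency, Step 2 is unchanged. Step 3 needs only that the products $a\chi$ span a dense subspace of $L^2(U\times G)$. The products $a(x)F_\xi(y)$ do so by (c). Composing them with the measure-preserving bijection $(x,y)\mapsto(x,h_U(x)^{-1}y)$ gives the products $a\chi$. ∎

This replaces the local coordinates on $G$, the finite partition of $G$, and the transfer formula [BS, Lemma 6.6] used in the original proof.
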